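\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Nearly Tight Regret for Differentially Private\\ Bandits with Expert Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adversarial bandits with expert advice, with $K$ actions, $N$ experts and $T$ rounds, when the losses must be kept differentially private. Without privacy the regret is $O(\sqrt{KT\log N})$. Published private algorithms either multiply this by $1/\epsilon$, which gives nothing once $\epsilon\le 1/\sqrt T$, or depend polynomially on $N$. We show that the right price is a factor of $1/\sqrt\epsilon$. We give a pure $\epsilon$-differentially private algorithm with regret $O(\sqrt{KT\log N/\epsilon}\cdot\log^3T)$, with high probability and against adaptive adversaries. We also prove a lower bound that matches up to a factor of $O(\log^{3.5}T)$ whenever $N\ge\max\{3,\sqrt{\epsilon KT}\}$, even for approximate privacy and oblivious adversaries. In particular, the cost of privacy in this problem cannot be reduced to an additive term $\mathrm{poly}(K,\log N,\log T)/\epsilon$.

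Our starting point is the analysis of Hedge with noisy losses that Dinitz, Kale, Lattanzi and Vassilvitskii used for private densest subgraph. We extend it from unbiased random noise to adversarial errors that satisfy one convex constraint, and show that this constraint can be met privately at the scale of a Gaussian with variance $\tilde O(1/\epsilon)$ instead of $1/\epsilon^2$. We also apply the method to online prediction with private labels and to linear bandits.
\end{abstract}

\section{Introduction}

An online learning system is trained on the responses of its users, and its later decisions can reveal those responses. This has motivated a long line of work on online learning under differential privacy~\cite{DNPR10,AS17,AFKT23,AKLT24,LY26}. Much of it assumes full information, meaning that the learner sees the loss of every action. In applications such as recommendation and clinical trials, the learner only sees the outcome of the action that it took, and the best action depends on the context.

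The standard worst-case model of this situation is \emph{bandits with expert advice}~\cite{ACFS02}, also known as adversarial contextual bandits. In each of $T$ rounds, each of $N$ experts recommends a distribution over $K$ actions. The learner plays one action and observes its loss, and its goal is to do nearly as well as the best expert. An expert is typically a policy from a very large class, so it is essential that the regret $O(\sqrt{KT\log N})$ of the EXP4 algorithm~\cite{ACFS02} depends only logarithmically on $N$.

Asi, Raman and Talwar~\cite{ART25} introduced the private version of the problem, in which the advice is public and the losses are sensitive. They gave three algorithms with incomparable guarantees, which we list in Table~\ref{tab:results}. Only one of them is logarithmic in $N$. It perturbs every observed loss independently, and its regret bound is trivial for $\epsilon\le1/\sqrt T$. The other two tolerate smaller $\epsilon$ but are polynomial in $N$. For example, when $K=2$, $N=T$ and $\epsilon=1/\sqrt T$, none of the three bounds is sublinear.

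One might hope for far more. With full information and few experts, Agarwal and Singh~\cite{AS17} showed that privacy costs only an \emph{additive} $\tilde O(1/\epsilon)$, and they asked whether such a separation is possible with bandit feedback. An additive cost would mean regret $\tilde O(\sqrt T)$ in the example above. This leaves a polynomial gap, and two questions. Is it possible to learn from a large class of experts when $\epsilon\le1/\sqrt T$? If so, what is the optimal regret?

\begin{table}[t]
\centering
{\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|c|l|}
\hline
Privacy & Regret & Reference / Notes\\
\hline
None & $O(\sqrt{KT\log N})$ & \cite{ACFS02}\\
\hline\hline
$\epsilon$-DP & $O(\sqrt{NT/\epsilon})$ & \cite{ART25}\\
\hline
$\epsilon$-DP & $O\big(\frac1\epsilon\sqrt{KT\log N}\,\log(KT)\big)$ & \cite{ART25}\\
\hline
$(\epsilon,\delta)$-DP & $\tilde O\big(N^{1/6}K^{1/2}T^{2/3}/\epsilon^{1/3}+N^{1/2}/\epsilon\big)$ & \cite{ART25}\\
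\hline\hline
$\epsilon$-DP & $O\big(\sqrt{KT\log N/\epsilon}\,\log^3T\big)$ & This work (Theorem~\ref{thm:main})\\
\hline
$(\epsilon,\delta)$-DP & $\Omega\big(\sqrt{KT\log N/\epsilon}\,/\sqrt{\log T}\big)$ & This work (Corollary~\ref{cor:minimax})\\
\hline
\end{tabular}}
\caption{Regret for bandits with expert advice. Every entry is understood to be capped at $T$. The private bounds of~\cite{ART25} are in expectation against oblivious adversaries. Our upper bound holds with high probability against adaptive adversaries. Our lower bound holds for oblivious adversaries, $\delta\le1/T$ and $N\ge\max\{3,\sqrt{\epsilon KT}\}$.}
\label{tab:results}
\end{table}

\subsection{Our Results and Techniques}

\subsubsection{Main result: the minimax regret}

We answer both questions. We give an $\epsilon$-differentially private algorithm whose regret is
\[
O\left(\sqrt{\frac{KT\log N}{\epsilon}}\cdot\log^3T\right)
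\]
with high probability (Theorem~\ref{thm:main}). So sublinear regret is possible as soon as $\epsilon T$ exceeds $K\log N$ by a polylogarithmic factor in $T$. The guarantee holds against adaptive adversaries, a case that~\cite{ART25} left open even for bandits without advice.

We then show that, if $N\ge\max\{3,\sqrt{\epsilon KT}\}$, no private algorithm can improve on this by more than a factor of $O(\log^{3.5}T)$ (Corollary~\ref{cor:minimax}). The remaining factor does not depend on $K$, $N$ or $\epsilon$. In the example above the optimal regret is therefore $\tilde\Theta(T^{3/4})$, and the cost of privacy is not additive. Moreover, in this range neither approximate privacy nor an oblivious adversary makes the problem easier by more than logarithmic factors.

For $N<\sqrt{\epsilon KT}$ the upper bound still holds, but our lower bound weakens to $\Omega(\min\{T,N/\epsilon\})$ and we do not claim optimality. In particular, the lower bound does not rule out an additive cost for bandits without advice, where $N=K$.

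\paragraph{Techniques.}
Our approach comes from the densest subgraph algorithm of Dinitz, Kale, Lattanzi and Vassilvitskii~\cite{DKLV25}. They add Gaussian noise to a low-sensitivity vector that determines the experts' losses, and compute everything else exactly from the noisy values. They then show that Hedge~\cite{FS97} pays for this noise only through its variance. Their proof tracks the logarithm of the total weight, and the only property of the noise that it needs is a bound on an exponential moment, averaged over the experts.

Our problem has the same shape. In EXP4, the estimated losses of all $N$ experts in round $t$ form a public vector multiplied by one private number, the observed loss. But adding independent noise to that number requires variance of order $1/\epsilon^2$, which leads to the known $1/\epsilon$ factor. No unbiased private estimate of the number has smaller variance, so we give up unbiasedness. There are two steps.

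First, in Section~\ref{sec:hedge} we turn the exponential moment bound into a deterministic condition on an error vector, which we call being \emph{balanced}. Biased errors could add up over time, so we ask for a fresh estimate of the total loss of each dyadic block of rounds. Our variant of Hedge applies a slightly larger learning rate to shorter blocks. The gap between consecutive rates lets us insert the error of a block into the potential and then remove it again, and balance says that the two operations together cost only a variance term. The resulting regret bound holds for every sequence of balanced errors, however they are chosen.

Second, the perturbations of a block's private numbers that give balanced errors form a symmetric convex set, and the computation of~\cite{DKLV25} shows that this set has large Gaussian measure. In Section~\ref{sec:release} we show how to privately release a bounded vector with error in a logarithmic dilate of any such set, where the Gaussian needs variance only $\tilde O(1/\epsilon)$. We do this by repeating the exponential mechanism with a Gaussian prior. Each repetition roughly halves the squared distance to a slowly growing dilate of the set.

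Together these give a private Hedge algorithm with the usual second-order regret bound, except that $\log N$ becomes $O(\log N\log^6T/\epsilon)$ (Theorem~\ref{thm:private-hedge}). From there the bandit analysis is standard.

For the lower bound, we hide one profitable action in a small group of rounds. A non-private learner can test a candidate by playing it once. A private learner has to play it about $1/\epsilon$ times before it can react, and there are too many candidates for this to be affordable.

\subsubsection{Extensions and Other Results}

\paragraph{Private labels.} In Section~\ref{sec:labels} we consider online binary prediction in which the experts' predictions are public and the labels are private. If the best expert makes $L^*$ mistakes, we make $O(L^*+\log N\log^6T/\epsilon)$ mistakes in expectation, even against an adaptive adversary. In contrast, when the entire loss vector is private and there are sufficiently many experts, an adaptive adversary can force regret $\tilde\Omega(\min\{T,\sqrt T/\epsilon\})$ even if $L^*=0$~\cite{LY26}.

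\paragraph{Linear bandits.} In Section~\ref{sec:linear} we obtain regret $O(\sqrt{dT\log N/\epsilon}\,\log^3T)$ for adversarial linear bandits with $N$ arms in $\R^d$. Perturbing each observation independently, as in~\cite{AS17}, gives a factor of $1/\epsilon$ in place of $1/\sqrt\epsilon$.

\subsubsection{Related Work}

With full information and many experts, the algorithms of~\cite{AFKT23,AKLT24} save privacy by switching experts rarely. Ours draws a fresh action in every round, and its whole sequence of weight vectors is private. Other recent papers treat private contextual bandits through regression or confidence oracles~\cite{ALRMS26,SALZ26}.

Besides~\cite{DKLV25}, we borrow several ideas. Dyadic blocks come from private counters~\cite{DNPR10,CSS11}, and are combined with unbiased noise for online learning in~\cite{AS17}. Giving each expert a bonus proportional to its variance is the idea behind EXP4.P~\cite{BLLRS11}. Our loss estimator and its concentration bound are the implicit exploration method of~\cite{KNVM14,Neu15}.

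Our release subroutine uses the exponential mechanism~\cite{MT07} with a Gaussian regularizer, as in~\cite{GLL22}. Error of order $\sqrt{n/\epsilon}$ for many linear queries on $n$ records is familiar from query release, under both approximate privacy~\cite{HR10,NTZ13} and pure privacy (see~\cite{Nik23} and the recent~\cite{Zou26}), and we claim no novelty for that rate. We need a version for general symmetric convex sets, so we prove one.

The lower bound uses a ``star'' class of policies, as in non-private lower bounds for contextual bandits~\cite{FRSX21}. It also uses the principle, from private stochastic bandits~\cite{SS18,AB22}, that only observed changes in the losses count toward group privacy.

\subsection{Preliminaries and Notation}

Logarithms are natural unless a base is given, and $\|\cdot\|$ and $\dist$ are Euclidean. For a vector $w$, we write $w^2$ for its coordinatewise square. Throughout, $K,N\ge2$ and $\epsilon\in(0,1]$. We assume that $T=2^H$ for an integer $H\ge3$. This affects only constant factors, since we can pad with rounds of zero loss. We define
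\[
\Lambda=\frac{384\,H^6\log N}{\epsilon}.
\]

\begin{definition}[Bandits with expert advice~\cite{ACFS02}]
In each round $t\in[T]$, the adversary chooses distributions $\xi_t^1,\dots,\xi_t^N$ over $[K]$ and a loss vector $\ell_t\in[0,1]^K$. The learner sees the distributions, plays an action $a_t\in[K]$, and observes $\ell_t(a_t)$. Its regret is
\[
\Reg=\sum_{t=1}^T\ell_t(a_t)-\min_{i\in[N]}\sum_{t=1}^T\ip{\xi_t^i}{\ell_t}.
\]
The adversary is \emph{oblivious} if it makes all of its choices in advance, and \emph{adaptive} if its choices in round $t$ may depend on $a_1,\dots,a_{t-1}$.
\end{definition}

\begin{definition}[Differential privacy~\cite{DMNS06,ART25}]\label{def:dp}
A learner is \emph{$(\epsilon,\delta)$-DP} if, for every sequence of advice, every two loss sequences $\ell,\ell'$ that differ in one round, and every $O\subseteq[K]^T$,
\[
\Pr_{\ell}[(a_1,\dots,a_T)\in O]\le e^\epsilon\Pr_{\ell'}[(a_1,\dots,a_T)\in O]+\delta .
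\]
It is \emph{$\epsilon$-DP} if this holds with $\delta=0$.
\end{definition}

For $\delta=0$ this also gives privacy against adaptive adversaries; see Appendix~\ref{app:dp}. Our algorithms sample exactly from continuous distributions. We discuss implementation at the end of Section~\ref{sec:release}.

\section{Hedge with Biased Losses}\label{sec:hedge}

This section does not involve privacy or randomness. In each round $t$ we output a distribution $p_t$ over $[N]$, and then a loss vector $m_t\in\R^N$ and a \emph{variance proxy} $v_t\in\R^N_{\ge0}$ are chosen. We see $v_t$ but not $m_t$.

A \emph{block of level $h$} is a set of rounds $\{j2^h+1,\dots,(j+1)2^h\}\subseteq[T]$ for an integer $j$. For a block $B$, let $S_B=\sum_{t\in B}m_t$ and $V_B=\sum_{t\in B}v_t$, and let $P_B$ be the distribution that we output in the first round of $B$. For $t<T$, let $B_t$ be the largest block that ends at $t$. The blocks $B_1,\dots,B_{T-1}$ are exactly the left halves of the blocks of positive level, so every round lies in at most $H$ of them. After round $t$ we receive an estimate $\hat S_{B_t}$ of $S_{B_t}$. We require the following of its error.

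\begin{definition}
Fix $\eta>0$. An estimate $\hat S_B$ is \emph{balanced} if its error $Z=\hat S_B-S_B$ satisfies
\[
\sum_{i=1}^NP_B(i)\,\cosh(\eta Z(i))\,e^{-\eta^2V_B(i)}\le1 .
\]
\end{definition}

For example, since $\cosh x\le e^{x^2/2}$, any error with $|Z(i)|\le\sqrt{2V_B(i)}$ for all $i$ is balanced, whatever its signs. The definition also allows larger errors on experts of small weight. This is what will save us a union bound over the experts.

\begin{algorithm}[ht]
\caption{Dyadic-Hedge$(\eta)$}
\begin{algorithmic}[1]
\STATE Let $p_1$ be uniform over $[N]$.
\FOR{$t=1$ to $T$}
\STATE Output $p_t$ and observe $v_t$. If $t=T$, stop.
\STATE Let $B=B_t$, let $h$ be its level, and receive $\hat S_B$.
\STATE Set $\displaystyle p_{t+1}(i)\propto P_B(i)\exp\Big(-\frac{\eta}{2h+2}\big(\hat S_B(i)-(2H-2h-1)\,\eta V_B(i)\big)\Big)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Note that the update restarts from the distribution at the beginning of $B$. The estimates for the sub-blocks of $B$ are discarded.

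\begin{theorem}\label{thm:hedge}
Suppose that $m_t(i)^2\le v_t(i)\le(2H\eta)^{-2}$ for all $t$ and $i$, and that every estimate is balanced. Then for every expert $i$, Dyadic-Hedge satisfies
\[
\sum_{t=1}^T\ip{p_t}{m_t}\le\sum_{t=1}^Tm_t(i)+\frac{3H\log N}{\eta}+4H\eta\sum_{t=1}^T\ip{p_t}{v_t}.
\]
\end{theorem}

As in~\cite{DKLV25}, the potential is the logarithm of the total weight, but we need it at several learning rates. For $k>0$, a distribution $P$ with full support and $x\in\R^N$, let
\[
\Phi_k(P,x)=-\frac k\eta\log\sum_{i=1}^NP(i)\,e^{-\eta x(i)/k}.
\]
The following properties are standard, and we prove them in Appendix~\ref{app:hedge}.

\begin{lemma}\label{lem:potential}
For all $k,k'>0$ and $x,x'\in\R^N$:
\begin{enumerate}
\item[(a)] $\Phi_k(P,x)$ is nondecreasing in $k$ and in each coordinate of $x$.
\item[(b)] $\Phi_k(P,x)+\Phi_{k'}(P,x')\le\Phi_{k+k'}(P,x+x')$.
\item[(c)] If $P'(i)\propto P(i)e^{-\eta x(i)/k}$, then $\Phi_k(P,x)+\Phi_k(P',x')=\Phi_k(P,x+x')$.
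\item[(d)] If $P$ is uniform, then $\Phi_k(P,x)\le x(i)+\frac k\eta\log N$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hedge}]
For a block $B$ of level $h$, let $X_B=S_B-2(H-h)\eta V_B$ and $A_B=\sum_{t\in B}\Phi_1(p_t,X_{\{t\}})$. We claim that
\begin{equation}\label{eq:induction}
A_B\le\Phi_{2h+1}(P_B,X_B).
\end{equation}
For $h=0$ this is an equality. Now let $B$ have level $h+1$, and assume the claim for its left half $L$ and its right half $R$. Write $P=P_B=P_L$, $k=2h+1$ and $Z=\hat S_L-S_L$.

Balance says that the two positive numbers $\sum_iP(i)e^{\pm\eta Z(i)-\eta^2V_L(i)}$ have average at most $1$. Hence their product is at most $1$, which means that
\begin{equation}\label{eq:balance}
\Phi_1(P,\eta V_L+Z)+\Phi_1(P,\eta V_L-Z)\ge0 .
\end{equation}
Let $Y=X_L+\eta V_L+Z=\hat S_L-(2H-2h-1)\eta V_L$. The update at the end of $L$ sets $P_R(i)\propto P(i)e^{-\eta Y(i)/(k+1)}$. We add~\eqref{eq:balance} to the inductive bounds for $L$ and $R$, and then apply Lemma~\ref{lem:potential}:
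\begin{align*}
A_B&\le\Phi_k(P,X_L)+\Phi_1(P,\eta V_L+Z)+\Phi_k(P_R,X_R)+\Phi_1(P,\eta V_L-Z)\\
&\le\Phi_{k+1}(P,Y)+\Phi_{k+1}(P_R,X_R)+\Phi_1(P,\eta V_L-Z)\tag{parts (b) and (a)}\\
&=\Phi_{k+1}(P,Y+X_R)+\Phi_1(P,\eta V_L-Z)\tag{part (c)}\\
&\le\Phi_{k+2}(P,X_L+X_R+2\eta V_L)\tag{part (b)}\\
&\le\Phi_{k+2}(P,X_B).\tag{part (a)}
\end{align*}
The last step uses $X_B=X_L+X_R+2\eta V_B$ and $V_B\ge V_L$. This proves~\eqref{eq:induction}. Since $X_{[T]}=S_{[T]}$, part (d) now gives
\begin{equation}\label{eq:root}
A_{[T]}\le\sum_{t=1}^Tm_t(i)+\frac{(2H+1)\log N}{\eta}.
\end{equation}

It remains to bound $A_{[T]}$ from below. Fix $t$ and let $x=X_{\{t\}}=m_t-2H\eta v_t$. Our assumptions give $|x(j)|\le2\sqrt{v_t(j)}\le1/\eta$ for every $j$. Using $e^{-u}\le1-u+u^2$ for $|u|\le1$, and then $\log(1+u)\le u$, we get
\[
\Phi_1(p_t,x)\ge\ip{p_t}{x}-\eta\ip{p_t}{x^2}\ge\ip{p_t}{m_t}-(2H+4)\eta\ip{p_t}{v_t}.
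\]
Summing over $t$ and using~\eqref{eq:root} proves the theorem, since $2H+1\le3H$ and $2H+4\le4H$.
\end{proof}

\section{Main Result: Private Bandits with Expert Advice}

We now need to produce balanced estimates privately. Section~\ref{sec:release} gives a general subroutine for releasing a vector with error in a prescribed convex set. In Section~\ref{sec:private-hedge} we combine it with Dyadic-Hedge. We give the bandit algorithm in Section~\ref{sec:final} and analyze it in Section~\ref{sec:analysis}.

\subsection{Subroutine: Release}\label{sec:release}

\begin{definition}
A set $\C\subseteq\R^n$ is \emph{$s$-wide} if it is closed, convex and symmetric about the origin, it contains the ball of radius $\sqrt2\,s$ around the origin, and $\Pr[g\in\C]\ge1/2$ for $g\sim\mathcal N(0,s^2I)$.
\end{definition}

The input to Algorithm~\ref{alg:release} is a private vector $y\in[-1,1]^n$ and a public $s$-wide set $\C$. In step $k$ we would like to penalize a candidate $z$ by $\dist(y-z,k\C)^2$, but this quantity can be very sensitive to $y$. Passing through a point $x$ of the cube makes the sensitivity constant, and changes the value by at most a factor of two.

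\begin{algorithm}[ht]
\caption{Release$(y,\C,s)$}\label{alg:release}
\begin{algorithmic}[1]
\STATE Set $z_0=0$.
\FOR{$k=1$ to $H$}
\STATE Define $\displaystyle\phi_k(z)=\min_{x\in[-1,1]^n}\big\{\|y-x\|^2+\dist(x-z,k\C)^2\big\}$.
\STATE Sample $z_k\in\R^n$ with density proportional to $\displaystyle\exp\Big(-\frac{\|z-z_{k-1}\|^2}{2s^2}-\frac{2\phi_k(z)}{s^2}\Big)$.
\ENDFOR
\RETURN $\hat y=z_H$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:release-privacy}
Changing one coordinate of $y$ changes the density of $\hat y$ at any point by a factor of at most $\exp(16H/s^2)$.
\end{lemma}
\begin{proof}
For every $x\in[-1,1]^n$, the value of $\|y-x\|^2$ changes by at most $4$. So $\phi_k(z)$ changes by at most $4$ for every $z$. Given $z_{k-1}$, the unnormalized density of $z_k$ and its integral therefore each change by a factor of at most $\exp(8/s^2)$. Multiplying over the $H$ steps and integrating out $z_1,\dots,z_{H-1}$ gives the lemma.
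\end{proof}

The privacy loss is proportional to $1/s^2$, whereas for additive noise of scale $s$ it is proportional to $1/s$. This difference is the source of our improvement.

\begin{lemma}\label{lem:release-utility}
Suppose that $n\le T$, $s\ge1$, and $\C$ is $s$-wide. Then $\hat y-y\in2H\C$ with probability at least $1-T^{-3}$.
\end{lemma}
\begin{proof}
Let $d_k=\dist(y-z_k,k\C)^2$, where $0\C=\{0\}$. Then $d_0=\|y\|^2\le2^H$. For every $x$ we have $\dist(y-z_k,k\C)\le\|y-x\|+\dist(x-z_k,k\C)$, and so $d_k\le2\phi_k(z_k)$ for $k\ge1$.

Condition on $z_{k-1}$, and write $y-z_{k-1}=c+r$ with $c\in(k-1)\C$ and $\|r\|^2=d_{k-1}$. Let $g\sim\mathcal N(0,s^2I)$. If $g\in r+\C$, then by symmetry and convexity $y-(z_{k-1}+g)=c+(r-g)\in k\C$. In that case $\phi_k(z_{k-1}+g)=0$, as we can take $x=y$. By a change of variables and the symmetry of $\C$ we have the classical bound
\[
\Pr[g\in r+\C]=e^{-\|r\|^2/(2s^2)}\,\E\big[\mathbf 1[g\in\C]\cosh(\ip gr/s^2)\big]\ge\tfrac12e^{-d_{k-1}/(2s^2)}.
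\]
Hence the number $W=\E_g\big[e^{-2\phi_k(z_{k-1}+g)/s^2}\big]$ is at least $\frac12e^{-d_{k-1}/(2s^2)}$.

The law of $z_k$ has density $e^{-2\phi_k/s^2}/W$ with respect to the law of $z_{k-1}+g$. Therefore
\[
\E\big[e^{d_k/s^2}\mid z_{k-1}\big]\le\E\big[e^{2\phi_k(z_k)/s^2}\mid z_{k-1}\big]=\frac1W\le2e^{d_{k-1}/(2s^2)}.
\]
Let $\mu_k=\log\E[e^{d_k/s^2}]$. Taking expectations and applying Jensen's inequality to the square root gives $\mu_k\le\log2+\mu_{k-1}/2$. Since $\mu_0\le2^H$, we get $\mu_H\le2\log2+1$. By Markov's inequality and $H\ge3$,
\[
\Pr[d_H>2H^2s^2]\le4e\cdot e^{-2H^2}\le11e^{-6H}\le8^{-H}=T^{-3}.
\]
If $d_H\le2H^2s^2$, then $y-\hat y$ is the sum of a point of $H\C$ and a vector of length at most $\sqrt2Hs$. That vector also lies in $H\C$, so $y-\hat y\in2H\C$. The lemma follows by symmetry.
\end{proof}

\paragraph{Implementation.} The function $\phi_k$ is the infimal convolution of a convex function with $\|\cdot\|^2$, so it is convex and its gradient is $2$-Lipschitz. Each step of Release thus samples from a strongly log-concave density with condition number at most $5$. Such a density can be sampled to total variation distance $\zeta$ with $\mathrm{poly}(n,\log(1/\zeta))$ function and gradient evaluations~\cite{DCWY19}. For the sets used below, each evaluation is a convex program of size $O(nN)$. Approximate sampling would add $\delta=O(TH\zeta)$ to the final privacy guarantee. Our theorems are about exact sampling, and we do not analyze bit complexity.

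\subsection{Private Hedge}\label{sec:private-hedge}

\subsubsection{The Algorithm}

Suppose that the loss vector in round $t$ has the form $m_t=y_tw_t$, where $w_t\in\R^N$ is public and $y_t\in[-1,1]$ is private. To estimate $S_B$, Algorithm~\ref{alg:private-hedge} releases the vector $y_B=(y_t)_{t\in B}$, choosing the set $\C$ so that the resulting estimate is balanced. The set depends on $P_B$, which is computed from earlier releases and so costs no further privacy.

\begin{algorithm}[ht]
\caption{Private-Hedge$(\epsilon,\gamma)$}\label{alg:private-hedge}
\begin{algorithmic}[1]
\STATE Set $s=4H/\sqrt\epsilon$, $\nu=2Hs$ and $\eta=\gamma/(2H\nu^2)$. Start Dyadic-Hedge$(\eta)$.
\FOR{$t=1$ to $T$}
\STATE Output the distribution $p_t$ of Dyadic-Hedge.
\STATE Receive $w_t$ and $y_t$, and pass $v_t=\nu^2w_t^2$ to Dyadic-Hedge. If $t=T$, stop.
\STATE Let $B=B_t$. For $i\in[N]$ let $u_i=2H\eta\cdot(w_\tau(i))_{\tau\in B}$, and let
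\[
\C_B=\Big\{z\in\R^B:\ \sum_{i=1}^NP_B(i)\cosh(\ip{u_i}{z})\,e^{-s^2\|u_i\|^2}\le1\Big\}.
\]
\STATE Let $\hat y^B\leftarrow$ Release$(y_B,\C_B,s)$, and pass $\hat S_B=\sum_{\tau\in B}\hat y^B_\tau w_\tau$ to Dyadic-Hedge.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis}

We first check that the calls to Release are valid. This is where the Gaussian moment computation of~\cite{DKLV25} enters.

\begin{lemma}\label{lem:wide}
Every set $\C_B$ is $s$-wide.
\end{lemma}
\begin{proof}
The set is a sublevel set of a continuous, convex and even function, so it is closed, convex and symmetric. If $\|z\|\le\sqrt2s$, then $\cosh(\ip{u_i}z)\le e^{\ip{u_i}z^2/2}\le e^{s^2\|u_i\|^2}$ for all $i$, so $z\in\C_B$.

Let $g\sim\mathcal N(0,s^2I)$ and $\alpha_i=s^2\|u_i\|^2/2$. Then $g\in\C_B$ if and only if $X\le b$, where
\[
X=\sum_iP_B(i)\big(\cosh(\ip{u_i}g)-1\big)e^{-2\alpha_i},\qquad b=\sum_iP_B(i)\big(e^{2\alpha_i}-1\big)e^{-2\alpha_i}.
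\]
We have $\E[\cosh(\ip{u_i}g)]-1=e^{\alpha_i}-1\le\frac12(e^{2\alpha_i}-1)$, so $\E[X]\le b/2$. Since $X\ge0$, Markov's inequality gives $\Pr[X>b]\le1/2$. (If $b=0$, then $X=0$ almost surely.)
\end{proof}

We state the privacy guarantee in a form that covers all of our applications. Consider a learner that has one private item per round (for example, $\ell_t$). We say that it \emph{uses Private-Hedge properly} if the following hold in every round, once the public input is fixed:
\begin{itemize}
\item its action $a_t$ is drawn, with fresh randomness, from a distribution on a finite set determined by $p_t$;
\item $w_t$ is determined by $p_t$ and $a_t$;
\item $y_t\in[-1,1]$ is determined by $a_t$ and the private item of round $t$.
\end{itemize}

\begin{lemma}\label{lem:hedge-privacy}
If a learner uses Private-Hedge$(\epsilon,\gamma)$ properly, then the transcript consisting of all actions $a_t$ and all vectors $\hat y^{B_t}$ is $\epsilon$-DP with respect to changing one private item.
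\end{lemma}
\begin{proof}
Fix a transcript, and write its density as the product of the conditional densities of its entries, in the order in which they are generated. By induction on $t$, each of $p_t$, $w_t$ and $\C_{B_t}$ is a function of the public input and of the entries up to $a_t$, and $p_t$ does not depend on $a_t$.

Now change the item of round $t_0$. The factors for the actions do not change. Among the $y_t$, only $y_{t_0}$ can change. So the factor for $\hat y^B$ changes only if $t_0\in B$, and then by at most $\exp(16H/s^2)=\exp(\epsilon/H)$, by Lemma~\ref{lem:release-privacy}. There are at most $H$ such blocks.
\end{proof}

\begin{theorem}\label{thm:private-hedge}
Let $\gamma>0$, and suppose that $|w_t(i)|\le1/\gamma$ and $|y_t|\le1$ for all $t$ and $i$. The pair $(w_t,y_t)$ may depend arbitrarily on the past. With probability at least $1-T^{-2}$, Private-Hedge$(\epsilon,\gamma)$ satisfies, for all $i\in[N]$,
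\[
\sum_{t=1}^Ty_t\ip{p_t}{w_t}\le\sum_{t=1}^Ty_tw_t(i)+\frac\Lambda\gamma+2\gamma\sum_{t=1}^T\ip{p_t}{w_t^2}.
\]
\end{theorem}
\begin{proof}
Each call to Release uses fresh randomness, and its input is fixed given the past. By Lemmas~\ref{lem:release-utility} and~\ref{lem:wide} and a union bound, with probability at least $1-T^{-2}$ every call satisfies $z:=(\hat y^B-y_B)/(2H)\in\C_B$. Assume that this happens, and let $m_t=y_tw_t$. Then
\[
\ip{u_i}z=\eta\big(\hat S_B(i)-S_B(i)\big)\qquad\text{and}\qquad s^2\|u_i\|^2=\eta^2\nu^2\sum_{\tau\in B}w_\tau(i)^2=\eta^2V_B(i).
\]
So the condition $z\in\C_B$ says exactly that $\hat S_B$ is balanced.

Since $\nu\ge1$, we also have $m_t(i)^2\le v_t(i)\le\nu^4/\gamma^2=(2H\eta)^{-2}$, and Theorem~\ref{thm:hedge} applies. Finally, $\nu^2=64H^4/\epsilon$, so $3H\log N/\eta=6H^2\nu^2\log N/\gamma=\Lambda/\gamma$, and $4H\eta v_t=2\gamma w_t^2$.
\end{proof}

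\subsection{The Final Algorithm}\label{sec:final}

Algorithm~\ref{alg:final} is EXP4 with implicit exploration~\cite{KNVM14,Neu15}, with Private-Hedge in place of Hedge.

\begin{algorithm}[ht]
\caption{Private-EXP4$(\epsilon)$}\label{alg:final}
\begin{algorithmic}[1]
\STATE Set $\gamma=\sqrt{\Lambda/(KT)}$ and start Private-Hedge$(\epsilon,\gamma)$.
\FOR{$t=1$ to $T$}
\STATE Get $p_t$ from Private-Hedge, read the advice, and set $q_t=\sum_ip_t(i)\,\xi_t^i$.
\STATE Play $a_t\sim q_t$ and observe $y_t=\ell_t(a_t)$.
\STATE Set $w_t(i)=\dfrac{\xi_t^i(a_t)}{q_t(a_t)+\gamma}$ for all $i$, and pass $w_t$ and $y_t$ to Private-Hedge.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Final Analysis}\label{sec:analysis}

\subsubsection{Privacy}

\begin{lemma}\label{lem:final-privacy}
Private-EXP4$(\epsilon)$ is $\epsilon$-DP.
\end{lemma}
\begin{proof}
Given the advice, $q_t$ is determined by $p_t$, the vector $w_t$ is determined by $p_t$ and $a_t$, and $y_t$ is determined by $a_t$ and $\ell_t$. So Lemma~\ref{lem:hedge-privacy} applies, and the actions are part of the transcript.
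\end{proof}

\subsubsection{Utility}

Let $\rho_t=1/(q_t(a_t)+\gamma)$. We need two concentration bounds, which follow the argument of Neu~\cite{Neu15}.

\begin{lemma}\label{lem:concentration}
Against any adaptive adversary, with probability at least $1-2T^{-2}$,
\[
\gamma\sum_{t=1}^T\rho_t\le2\gamma KT+2\log T\qquad\text{and}\qquad\sum_{t=1}^Ty_tw_t(i)\le\sum_{t=1}^T\ip{\xi_t^i}{\ell_t}+\frac{\log(NT^2)}\gamma\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Let $\E_t$ denote expectation conditioned on everything that precedes the draw of $a_t$, including $\ell_t$ and the advice of round $t$. We have $\gamma\rho_t\in[0,1]$ and $\E_t[\rho_t]\le K$. Since $e^x\le1+2x$ on $[0,1]$, this gives $\E_t[e^{\gamma\rho_t}]\le e^{2\gamma K}$. So $\exp(\gamma\sum_t\rho_t-2\gamma KT)$ has expectation at most $1$, and by Markov's inequality the first bound fails with probability at most $T^{-2}$.

For the second bound, fix $i$ and let $x=\gamma\,\xi_t^i(a_t)\ell_t(a_t)/q_t(a_t)$. Since $\xi_t^i(a_t)\ell_t(a_t)\le1$, we have $\gamma y_tw_t(i)\le x/(1+x)\le\log(1+x)$. Hence
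\[
\E_t\big[e^{\gamma y_tw_t(i)}\big]\le1+\E_t[x]\le1+\gamma\ip{\xi_t^i}{\ell_t}\le e^{\gamma\ip{\xi_t^i}{\ell_t}}.
\]
As before, the bound for $i$ fails with probability at most $1/(NT^2)$. A union bound completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Private-EXP4$(\epsilon)$ is $\epsilon$-DP. Against any adaptive adversary, with probability at least $1-3T^{-2}$,
\[
\Reg\le9\sqrt{\Lambda KT}=O\left(\sqrt{\frac{KT\log N}\epsilon}\cdot\log^3T\right).
\]
\end{theorem}
\begin{proof}
Privacy is Lemma~\ref{lem:final-privacy}. For the regret, note that $0\le w_t(i)\le\rho_t\le1/\gamma$, that $\ip{p_t}{w_t}=q_t(a_t)\rho_t=1-\gamma\rho_t$, and that $\ip{p_t}{w_t^2}\le\rho_t\ip{p_t}{w_t}\le\rho_t$. Suppose that the conclusions of Theorem~\ref{thm:private-hedge} and Lemma~\ref{lem:concentration} both hold. Then for every expert $i$,
\begin{align*}
\sum_ty_t&\le\sum_ty_t\ip{p_t}{w_t}+\gamma\sum_t\rho_t\\
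&\le\sum_ty_tw_t(i)+\frac\Lambda\gamma+3\gamma\sum_t\rho_t\tag{Theorem~\ref{thm:private-hedge}}\\
&\le\sum_t\ip{\xi_t^i}{\ell_t}+\frac{\Lambda+\log(NT^2)}\gamma+6\gamma KT+6\log T.\tag{Lemma~\ref{lem:concentration}}
\end{align*}
We have $\log(NT^2)\le(2H+1)\log N\le\Lambda$ and $6\log T\le\sqrt\Lambda$. With $\gamma=\sqrt{\Lambda/(KT)}$, the last three terms therefore sum to at most $(2+6+1)\sqrt{\Lambda KT}$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that the factor of $1/\sqrt\epsilon$ is necessary. Group privacy charges $\epsilon$ for every round in which the losses change. The next lemma shows that, with bandit feedback, we only need to charge $\epsilon$ for the changes that the learner sees.

\begin{lemma}\label{lem:change}
Fix the advice and an $(\epsilon,\delta)$-DP learner. Let $\ell$ and $\ell'$ be loss sequences that differ only in the loss of action $a$ in rounds $t_1,\dots,t_r$. Let $n$ be the number of these rounds in which the learner plays $a$. Then for every function $F:[K]^T\to[0,1]$ of the actions,
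\[
\E_{\ell'}[F]\ge\E_\ell[e^{-\epsilon n}F]-r\delta .
\]
\end{lemma}
\begin{proof}
Let $\E^j$ denote expectation under the loss sequence that agrees with $\ell'$ in rounds $t_1,\dots,t_j$ and with $\ell$ elsewhere. Let $I_j=\mathbf 1[a_{t_j}=a]$ and $F_j=F\cdot\exp(-\epsilon\sum_{k>j}I_k)$, so that
\[
F_{j-1}=F_j(1-I_j)+e^{-\epsilon}F_jI_j .
\]
Run the learner on the $(j-1)$st and $j$th sequences with the same random coins. The two runs choose the same action in round $t_j$. If that action is not $a$, then they observe the same losses throughout and are identical. Hence $\E^{j-1}[F_j(1-I_j)]=\E^j[F_j(1-I_j)]$.

The two sequences differ in one round, so privacy gives $\E^{j-1}[F_jI_j]\le e^\epsilon\,\E^j[F_jI_j]+\delta$ (see Appendix~\ref{app:dp}). Together these imply $\E^{j-1}[F_{j-1}]\le\E^j[F_j]+\delta$. The lemma follows by summing over $j$, since $F_0=e^{-\epsilon n}F$ and $F_r=F$.
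\end{proof}

\begin{theorem}\label{thm:lower}
Let $N\ge3$ and $\delta\le1/T$. For every $(\epsilon,\delta)$-DP learner there is an oblivious adversary for which
\[
\E[\Reg]\ge\frac1{64}\min\left\{T,\ \frac N\epsilon,\ \sqrt{\frac{KT}\epsilon\cdot\max\Big\{1,\frac{\log N}{\log T}\Big\}}\right\}.
\]
\end{theorem}
\begin{proof}
We use $D$ epochs, each consisting of $M$ groups of $r$ rounds, where
\begin{gather*}
D=\max\Big\{1,\min\Big\{\Big\lfloor\frac{\log N}{\log T}\Big\rfloor,\frac T4\Big\}\Big\},\qquad
r=\Big\lfloor\min\Big\{\frac T{4D},\ \frac12\sqrt{\frac{KT}{\epsilon D}},\ \frac{N-2}\epsilon\Big\}\Big\rfloor,\\
J=\lceil\epsilon r\rceil+1,\qquad M=\Big\lceil\frac J{K-1}\Big\rceil .
\end{gather*}
Each of the three terms that define $r$ is at least $1$, so $r\ge1$ and $r$ is at least half of their minimum. Also $M\le1+\frac{J-1}{K-1}\le2+\frac{2\epsilon r}K$. Hence $Mr\le2r+2\epsilon r^2/K\le T/D$, and the epochs fit into $T$ rounds. In any remaining rounds all losses are $0$.

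\emph{The instance.} Call action $K$ \emph{safe} and the other actions \emph{risky}. In each epoch, fix $J$ distinct pairs consisting of a group and a risky action, and call them \emph{slots}. Each epoch has a type in $\{0,1,\dots,J\}$. In an epoch of type $0$, the safe action always has loss $1/2$ and the risky actions always have loss $1$. An epoch of type $j\ge1$ is the same, except that the action of slot $j$ has loss $0$ during the group of slot $j$.

There is one expert for each sequence of $D$ types, and in each round it recommends an action that is optimal for that sequence. If $D=1$, this gives $J+1=\lceil\epsilon r\rceil+2\le N$ experts. If $D\ge2$, it gives $(J+1)^D\le(r+2)^D\le T^D\le N$ experts. We duplicate experts to reach exactly $N$. The advice does not depend on the true types, and one expert is optimal in every round. So the regret is the sum, over epochs, of the learner's loss in excess of the optimal loss in each round.

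\emph{The regret in one epoch.} Choose the types independently, each equal to $0$ with probability $1/2$ and otherwise uniform in $[J]$. Fix an epoch and condition on the types of all the others. Let $\E_j$ denote expectation when this epoch has type $j$, and let $n_j$ be the number of times that the learner plays the action of slot $j$ during the group of slot $j$. The regret of the epoch is at least $\frac12\sum_jn_j$ under type $0$, and at least $\frac12(r-n_j)$ under type $j$.

Apply Lemma~\ref{lem:change} with $F=1-n_j/r$. Since $e^{-\epsilon n_j}(1-n_j/r)\ge1-\epsilon n_j-n_j/r$ and $r\delta\le1/2$, we get
\[
\E_j[r-n_j]\ge\frac r2-(\epsilon r+1)\,\E_0[n_j]\ge\frac r2-J\,\E_0[n_j].
\]
So the expected regret of the epoch is at least
\[
\frac14\sum_{j=1}^J\E_0[n_j]+\frac1{4J}\sum_{j=1}^J\Big(\frac r2-J\,\E_0[n_j]\Big)=\frac r8 .
\]

\emph{The total regret.} Summing over the epochs, we find that some fixed sequence of types has
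\[
\E[\Reg]\ge\frac{Dr}8\ge\frac1{16}\min\Big\{\frac T4,\ \frac12\sqrt{\frac{KTD}\epsilon},\ \frac N{3\epsilon}\Big\}.
\]
If $D=T/4$, then the middle term is at least $T/4$. Otherwise $D\ge\frac12\max\{1,\log N/\log T\}$. The theorem follows in both cases.
\end{proof}

\begin{corollary}\label{cor:minimax}
Let $0\le\delta\le1/T$ and $N\ge\max\{3,\sqrt{\epsilon KT}\}$, and let $R^*=\min\{T,\sqrt{KT\log N/\epsilon}\}$. The minimax expected regret of $(\epsilon,\delta)$-DP bandits with expert advice, against either oblivious or adaptive adversaries, is $\Omega(R^*/\sqrt{\log T})$ and $O(R^*\log^3T)$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and the fact that $\Reg\le T$ always. For the lower bound it suffices to show that the term $N/\epsilon$ can be dropped from Theorem~\ref{thm:lower}. If $N\ge T$, then $N/\epsilon\ge T$. If $N<T$, then the third term equals $\sqrt{KT/\epsilon}$, which is at most $N/\epsilon$.
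\end{proof}

\section{Online Prediction with Private Labels}\label{sec:labels}

In round $t$ of this problem, the adversary chooses public predictions $f_t\in[-1,1]^N$ and a private label $y_t\in\{-1,1\}$. The learner sees $f_t$, predicts $a_t\in\{-1,1\}$, and then sees $y_t$. Expert $i$ has loss $c_t(i)=(1-y_tf_t(i))/2$, and we let $L^*=\min_i\sum_tc_t(i)$. Neighboring inputs differ in one label.

Our algorithm runs Private-Hedge$(\epsilon,\gamma)$, draws $a_t$ with mean $\ip{p_t}{f_t}$, and sets $w_t(i)=(\ip{p_t}{f_t}-f_t(i))/2$.

\begin{theorem}
For every $\gamma\in(0,1/4]$ this algorithm is $\epsilon$-DP. Against any adaptive adversary, its expected number of mistakes is at most $(1+4\gamma)\E[L^*]+2\Lambda/\gamma+1$.
\end{theorem}
\begin{proof}
Privacy follows from Lemma~\ref{lem:hedge-privacy}. Let $\hat L=\sum_t\ip{p_t}{c_t}$, so that the expected number of mistakes is $\E[\hat L]$. We have $|w_t(i)|\le1$, $\ip{p_t}{w_t}=0$ and $y_tw_t(i)=c_t(i)-\ip{p_t}{c_t}$. So $\ip{p_t}{w_t^2}$ is the variance of $c_t$ under $p_t$, which is at most $\ip{p_t}{c_t}$ because $c_t\in[0,1]^N$.

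By Theorem~\ref{thm:private-hedge}, with probability at least $1-T^{-2}$ we have $(1-2\gamma)\hat L\le L^*+\Lambda/\gamma$. The claim follows since $1/(1-2\gamma)\le1+4\gamma\le2$, and since $\hat L\le T$ always.
\end{proof}

\section{Linear Bandits}\label{sec:linear}

Here there are public arms $x_1,\dots,x_N$ that span $\R^d$. An oblivious adversary chooses private vectors $\theta_1,\dots,\theta_T$ with $|\ip{\theta_t}{x_i}|\le1$ for all $t$ and $i$. In round $t$ the learner plays $a_t\in[N]$, and it suffers and observes the loss $y_t=\ip{\theta_t}{x_{a_t}}$. Regret is measured against the best arm, and neighboring inputs differ in one $\theta_t$.

For a distribution $q$ over the arms, let $\Sigma(q)=\sum_iq(i)x_ix_i^\top$. By the Kiefer--Wolfowitz theorem~\cite{KW60}, there is a distribution $\pi$ such that $\Sigma(\pi)$ is invertible and $x_i^\top\Sigma(\pi)^{-1}x_i\le d$ for all $i$. We follow the standard reduction to Hedge (see~\cite{BCK12}). Let $\gamma=\sqrt{\Lambda/(dT)}$. If $\gamma d>1/2$, we always play the first arm. Otherwise we run Private-Hedge$(\epsilon,\gamma)$, draw $a_t$ from $q_t=(1-\gamma d)p_t+\gamma d\,\pi$, and set $w_t(i)=x_i^\top\Sigma(q_t)^{-1}x_{a_t}$.

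\begin{theorem}
This algorithm is $\epsilon$-DP, and its expected regret is at most $8\sqrt{\Lambda dT}=O(\sqrt{dT\log N/\epsilon}\cdot\log^3T)$.
\end{theorem}
\begin{proof}
If $\gamma d>1/2$, then the bound exceeds $2T$ and both claims are trivial. Otherwise privacy follows from Lemma~\ref{lem:hedge-privacy}. Since $\Sigma(q_t)\succeq\gamma d\,\Sigma(\pi)$, we have $x_i^\top\Sigma(q_t)^{-1}x_i\le1/\gamma$ for all $i$, and so $|w_t(i)|\le1/\gamma$ by Cauchy--Schwarz. Conditioned on the past, and using $p_t\le2q_t$,
\[
\E_t[y_tw_t(i)]=\ip{\theta_t}{x_i},\qquad\E_t[\ip{p_t}{w_t^2}]=\sum_ip_t(i)\,x_i^\top\Sigma(q_t)^{-1}x_i\le2d .
\]
Now take expectations in Theorem~\ref{thm:private-hedge}, with $i$ the best arm. We always have $\sum_ty_t(\ip{p_t}{w_t}-w_t(i))\le2T/\gamma$, so the failure event contributes at most $2/(\gamma T)\le\Lambda/\gamma$. Playing from $q_t$ instead of $p_t$ adds at most $2\gamma dT$. The expected regret is thus at most $2\Lambda/\gamma+6\gamma dT=8\sqrt{\Lambda dT}$.
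\end{proof}

\appendix

\section{Differential Privacy Basics}\label{app:dp}

We use two standard consequences of Definition~\ref{def:dp}.

\paragraph{Bounded functions.} If $\ell$ and $\ell'$ differ in one round and $G:[K]^T\to[0,1]$, then $\E_\ell[G]\le e^\epsilon\,\E_{\ell'}[G]+\delta$. To see this, apply the definition to the event $\{G>u\}$ and integrate over $u\in[0,1]$.

\paragraph{Adaptive adversaries.} Consider two deterministic adaptive adversaries that, along every sequence of actions, give the same advice and give losses that differ in at most one round. Fix a sequence of actions. Along it each adversary produces a fixed input, and the probability that the learner plays this sequence against the adversary equals the probability that it does so on that fixed input. For an $\epsilon$-DP learner the two probabilities are therefore within a factor of $e^\epsilon$. Summing over sequences gives the same bound for every event.

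\section{Proofs from Section~\ref{sec:hedge}}\label{app:hedge}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $P'(i)\propto P(i)e^{-\eta x(i)/k}$. Expanding the definition of relative entropy shows that, for every distribution $Q$,
\[
\ip Qx+\frac k\eta\KL(Q\|P)=\Phi_k(P,x)+\frac k\eta\KL(Q\|P').
\]
Relative entropy is nonnegative, and the last term vanishes at $Q=P'$. Hence
\[
\Phi_k(P,x)=\min_Q\Big\{\ip Qx+\frac k\eta\KL(Q\|P)\Big\}.
\]
For each $Q$, the expression in braces is nondecreasing in $k$ and in $x$, which gives (a). It is linear in the pair $(k,x)$, and a sum of minima is at most the minimum of the sum, which gives (b). Taking $Q$ to be the point mass at $i$ gives (d). Finally, (c) follows by taking logarithms in the identity
\[
\sum_iP(i)e^{-\eta(x(i)+x'(i))/k}=\Big(\sum_iP(i)e^{-\eta x(i)/k}\Big)\Big(\sum_iP'(i)e^{-\eta x'(i)/k}\Big).\qedhere
\]
\end{proof}

\end{document}
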